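# MASS AND CHARGE IN THE GENERALIZED FIELD THEORY: Regular Solutions and a Discrete Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

The stationary field equations of the Mikhail–Wanas generalized field theory are studied for the general rotation-invariant tetrad, without reflection symmetry. The relation between mass and charge proposed by Wanas rests on one singular solution and contains a free mass and a free length. It is replaced here by a relation with no adjustable constant, which is necessary and sufficient for the absence of singularities. The charge entering it is axial rather than electric.

The following points are proved. (i) The closed-form solutions with constant rotation angle are the only ones with an electromagnetic field. Among them, mass and electric charge are independent. (ii) The theory has infinitely many smooth, geodesically complete, source-free solutions with two asymptotically flat ends. (iii) A mass $\mu$ and an axial charge $J$ belong to such a solution if and only if $J\neq0$ and $|\mu|=\rho|J|^{1/3}$, where $\rho$ lies in a countably infinite subset of $(1/4,\,5/2)$. (iv) The mass of these solutions never vanishes and does not depend on the sign of the charge.

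## 1. Introduction

A classical model of a particle should be free from singularities, and its mass should follow from the field equations. Einstein and Rosen [1] proposed to look for such models among bridges joining two flat regions.

The generalized field theory (GFT) of Mikhail and Wanas [2] is a natural setting for this problem, since it builds gravity and electromagnetism from a single absolute parallelism (AP) structure. Wanas [3] found a spherically symmetric solution of mass

$$\mu=m+\tfrac12\alpha^2,\qquad \alpha^2=\epsilon^2/a, \tag{1}$$

and interpreted $\epsilon$ as the electric charge. That solution has the Schwarzschild singularity, and the theory fixes neither $m$ nor $a$. Its tetrad is also reflection invariant, which removes the axial part of the torsion.

The present work determines which relation between mass and charge the field equations impose when this restriction is dropped. Sections 2 and 3 give the geometry, the field equations and the known results. The new solutions are constructed in section 4, and their masses and charges are evaluated in section 5. Sections 6 and 7 contain the discussion and conclusion.

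## 2. Summary of the Geometric Structure

An AP-space is given by a coframe $\vartheta^a$, with dual vectors $\partial_a$ and metric $\eta_{ab}\vartheta^a\vartheta^b$, where $\eta=\mathrm{diag}(-1,1,1,1)$. The torsion and the basic vector are defined by

$$d\vartheta^a=\tfrac12T^a{}_{bc}\,\vartheta^b\wedge\vartheta^c,\qquad C_b=T^a{}_{ab}.$$

The torsion $\Lambda$ of [3] equals $-T$, and $C$ is the same. The electromagnetic field is $F_{\mu\nu}=C_{\mu,\nu}-C_{\nu,\mu}$.

Let $\mathbf n$ be the unit radial vector. Robertson's general tetrad admitting proper rotations [4] can be written as

$$\vartheta^0=e^0,\qquad \vec\vartheta=\mathbf n\,e^1+R\,(\cos\chi\,d\mathbf n+\sin\chi\;\mathbf n\times d\mathbf n). \tag{2}$$

Here $(e^0,e^1)$ is any coframe of the $(t,r)$-plane, with dual frame $(e_0,e_1)$, and $R>0$ and $\chi$ are functions on that plane. The metric is $g_2+R^2d\Omega^2$, with $g_2=-(e^0)^2+(e^1)^2$. Reflection symmetry means $\sin\chi=0$.

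All fields are real and smooth. A solution is called *stationary* if its components are independent of $t$ and $\partial_t$ is timelike.

## 3. The GFT: Field Equations and Known Results

Put $L_{ab}=T^c{}_{da}T^d{}_{cb}-C_aC_b$, $L=\eta^{ab}L_{ab}$ and $D_a=\partial_a-C_a$. In frame components, equations (18) and (19) of [3] read

$$\eta_{ab}L-2L_{ab}-2\eta_{ab}D_cC^c+2D_aC_b+2D^cT_{abc}=0. \tag{3}$$

These are the Euler–Lagrange equations of $\int L\sqrt{-g}$. Under $\delta\vartheta^b=\varepsilon^b{}_a\vartheta^a$, the terms without derivatives of $\varepsilon$ give $\eta_{ab}L-2L_{ab}$. The rest follows by integration by parts and the identity $D_cT^c{}_{ab}=\partial_aC_b-\partial_bC_a$.

The GFT belongs to the one-parameter family of tetrad theories of Møller [5] and of Hayashi and Shirafuji [6]. The closest earlier results are therefore the following.

(i) Mazumder and Ray [7] integrated the GFT equations for the three-function tetrad later used in [3]. The corresponding solution of Møller's theory [8] contains an arbitrary function.

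(ii) Shirafuji, Nashed and Hayashi [9] treated tetrads (2) which become Cartesian at infinity. The axial torsion then vanishes and the metric is that of Schwarzschild.

(iii) Asuküla et al. [10] derived the equations of the one-parameter family for (2) and solved the two stationary branches with constant $\chi$. They treated the branch with variable $\chi$ under the extra assumption $g_{tt}g_{RR}=-1$, which again gives the Schwarzschild metric.

(iv) Later studies concern horizons [11], or exact solutions without axial torsion in the wider three-parameter family [12]. The tetrad wormholes of [13] require a material source.

The solutions obtained below lie in the part of the third branch left open in [10].

## 4. New Solutions of the Field Equations

### 4.1 The Reduced Equations

Let $e^2,e^3$ be the components of $\vec\vartheta$ along an oriented orthonormal pair perpendicular to $\mathbf n$. Resolving $d\vec\vartheta$ along $\mathbf n$ and the same pair gives

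$$T^0=de^0,\qquad T^1=de^1+\frac{2\sin\chi}{R}\,e^2\wedge e^3,\qquad T^2+iT^3=(X+iY)\wedge(e^2+ie^3),$$

where

$$X=\frac{dR-\cos\chi\,e^1}{R},\qquad Y=d\chi+\frac{\sin\chi}{R}\,e^1 .$$

From now on, all differential operators refer to $g_2$. Define a one-form $\zeta$ by $\zeta(e_a)=\operatorname{div}e_a$ for $a=0,1$. Then $\operatorname{div}\zeta=-K$, where $2K$ is the scalar curvature of $g_2$. Substitution gives

$$C=-\zeta-2X,\qquad -\tfrac12L=|X|^2+2X\cdot\zeta+|Y|^2+\frac{4\sin\chi}{R}\,Y(e_1). \tag{4}$$

Apart from the divergence of $R^2\zeta-2R\cos\chi\,e_1$, the quantity $-\frac12R^2L$ therefore equals

$$1+|dR|^2+KR^2+\kappa\,|R\,d\chi+2\sin\chi\,e^1|^2,\qquad \kappa=1. \tag{5}$$

The first three terms form the reduced Einstein–Hilbert Lagrangian, and the last comes from the square of the axial torsion. Other values of $\kappa$ give the rest of the one-parameter family; the parameter of [10] is $9\kappa/2$. Throughout section 4, any $\kappa>0$ is allowed.

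Since the rotation group is compact, varying (5) gives all the field equations [14]. A boost of $(e^0,e^1)$ gives $\sin\chi\;e_0(\chi)=0$. Thus $\cos\chi$, and hence $\chi$, is constant along $e_0$:

$$e_0(\chi)=0. \tag{6}$$

Define

$$u=R\,e_1(\chi)+2\sin\chi,\qquad \omega=u\,(u-4\sin\chi).$$

The axial torsion is proportional to $u/R$. Varying $\chi$, $g_2$ and $R$, and eliminating $\Box R$ from the second equation by its trace, we get

$$\operatorname{div}(Ru\,e_1)=2u\cos\chi, \tag{7}$$

$$2R\,\nabla dR=(1-|dR|^2-\kappa\omega)\,g_2+2\kappa u(u-2\sin\chi)\,e^1\otimes e^1, \tag{8}$$

$$R\,\Box R-KR^2=\kappa u(u-2\sin\chi). \tag{9}$$

### 4.2 The Two Stationary Classes

For a stationary solution we can write $g_2=-N^2dt^2+dl^2$, with $N$ and $R$ functions of $l$.

**Class A: constant $\chi$.** Put $\sigma=1+4\kappa\sin^2\chi$. Equation (8) gives $R_{ll}=R_lN_l/N$ and $2RR_{ll}=\sigma-R_l^2$. So $R_l$ is a nonzero multiple of $N$. After rescaling $t$, and up to signs,

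$$N^2=f=\sigma-\frac{2\mu}{R},\qquad e^0=k\,dt-\frac vf\,dR,\qquad e^1=-v\,dt+\frac kf\,dR, \tag{10}$$

where $k^2-v^2=f$. Equation (9) holds identically. If $\sin\chi=0$, so does (7), and $v(R)$ is arbitrary. Otherwise (7) gives $k=2\cos\chi+b/R$ with $b$ constant. These are the first two branches of [10].

**Class B: variable $\chi$.** Where $d\chi\ne0$, equation (6) makes $e_0$ parallel to $\partial_t$, so $e^0=N\,dt$ and $e^1=dl$. By (4), $C$ is then closed, so $F=0$.

Let a dot denote $d/d\tau=R\,d/dl$, and put $x=R_l$, $y=\dot N/N$ and $z=x+y$. The field equations become

$$\dot\chi=u-2\sin\chi,\qquad \dot u=u(2\cos\chi-z), \tag{11}$$

$$z^2=1+y^2-\kappa\omega,\qquad 2\dot x=1-x^2+\kappa u^2,\qquad \dot z+y^2=\kappa u\dot\chi. \tag{12}$$

They imply $\dot y=-zy$. Hence, with $P=NR$, the quantity $M=Py=R^2N_l$ is constant. Setting $U=Pu$ and $W=P^2\omega$, we obtain

$$\dot\chi=\frac UP-2\sin\chi,\qquad \dot U=2U\cos\chi,\qquad \ddot P=P+2\kappa U\sin\chi, \tag{13}$$

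$$\dot P^2-P^2+\kappa W=M^2,\qquad \dot W=-4\dot P\,U\sin\chi. \tag{14}$$

Conversely, $\dot P^2-P^2+\kappa W$ is a first integral of (13). Whenever it is non-negative and $P>0$, the formulae $\dot N/N=M/P$, $R=P/N$ and $dl=R\,d\tau$ give a solution of (11) and (12), for either sign of $M$.

The two classes cannot be joined smoothly. Consider the open set of radii where some derivative of $\chi$ is nonzero. On each component, $\chi$ is non-constant and the analytic system (13) holds. The system is regular at any end point of the component lying inside the domain, so $\chi$ cannot be constant to infinite order there. The set is thus also closed.

> **Result 1.** A connected stationary solution belongs entirely to class A or entirely to class B. Every such solution with $F\not\equiv0$ is given by (10).

### 4.3 Boundary Conditions

We say that a solution has a *flat end* at $l\to\pm\infty$ if $N$ tends to a positive limit, $R_l\to\pm1$ and $RR_{ll}\to0$. This restricts the metric only. A smooth stationary solution with two flat ends will be called a *bridge*. Bridges belong to class B, since $R$ is monotonic in class A.

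By (13), $U$ vanishes identically or nowhere. The mirror map $(\chi,U)\to(-\chi,-U)$ preserves the metric, so we take $U>0$. Then $\chi$ crosses multiples of $\pi$ only upwards. For every integer $n$, the system also has the reversal symmetry

$$\tau\to-\tau,\qquad \chi\to(2n+1)\pi-\chi. \tag{15}$$

Call a solution *trapped* once $z>0$ and $\omega<0$. While $W<0$ we have $\sin\chi>0$, so $\dot P$ increases and $W$ decreases. A trapped solution therefore stays trapped, with $\chi$ confined to one interval $(2j\pi,(2j+1)\pi)$.

**Lemma 1.** *Suppose that $M\ne0$, or that $z>0$ somewhere. As $\tau$ increases, exactly one of the following occurs:*

*(a) $\chi$ is unbounded above;*

*(b) the solution becomes trapped;*

*(c) the solution has a flat end.*

*In case (c), $\chi$ eventually increases to an odd multiple of $\pi$, and $R^3u$ has a positive limit.*

*Proof.* On bounded intervals of $\tau$, the functions $U$, $1/U$, $P$ and $\dot P$ are bounded. The solution can therefore stop only through $P\to0$. In that event $\int U/P\,d\tau$ diverges and $\chi\to\infty$.

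Assume that $\chi$ is bounded. The solution then exists for all large $\tau$, and $\sin\chi$ eventually has one sign.

If this sign were negative, $\chi$ would increase to an even multiple of $\pi$, with $\int u\,d\tau<\infty$. But then $U=e^{(2+o(1))\tau}$, while $\ddot P\le P$ gives $P=O(e^\tau)$. So $u\to\infty$, a contradiction. Hence eventually $\sin\chi>0$ and $\ddot P>P$.

Suppose that $\dot P<0$ for all large $\tau$. Then $P$ and $\dot P$ tend to zero. If $M\neq0$, (14) gives $\kappa U^2>\kappa W\to M^2$, so $u\to\infty$ and $\chi$ is unbounded. If $M=0$, then $z=x$, and the second equation of (12) keeps $z$ positive once it is positive. Both cases are impossible. So eventually $\dot P>0$, and $W$ strictly decreases.

If the solution is never trapped, it follows that eventually $W>0$, that is, $\dot\chi>2\sin\chi>0$. Hence $\chi$ increases to some $(2j+1)\pi$, with error $O(e^{-2\tau})$. Equations (13) now give

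$$U\sim U_\infty e^{-2\tau},\qquad P=P_\infty e^\tau+O(e^{-\tau}),\qquad z\to1,$$

with $U_\infty,P_\infty>0$. Thus $y=O(e^{-\tau})$, $N$ has a positive limit, and (c) holds with the stated behaviour.

It remains to show that a flat end excludes (a) and (b). At such an end $\tau\to\infty$, $z\to1$, and $u\to0$ by (12). By (11), $\chi$ tends to a multiple of $\pi$. This multiple is odd, since otherwise $\dot u/u\to1$. Then $U=e^{(-2+o(1))\tau}$ and $P=e^{(1+o(1))\tau}$, so $W\to0$. This is impossible for a trapped solution. ∎

**Lemma 2.** *Let $z>0$ and $\kappa\omega<1$ at $\tau_1$. If the solution is not trapped on $[\tau_1,\tau_2]$, then*

$$4\int_{\chi(\tau_1)}^{\chi(\tau_2)}\max(\sin\chi,0)\,d\chi\le\omega(\tau_1). \tag{16}$$

*Proof.* While $z>0$ we have $\omega\ge0$, so $u\ge4\max(\sin\chi,0)$ and $\dot\chi\ge u/2>0$. From (14), $\dot\omega=-2zu\dot\chi<0$. By (12), $z\ge\sqrt{1-\kappa\omega}$, so $z$ stays positive, and

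$$\frac{d}{d\chi}\sqrt{1-\kappa\omega}=\frac{\kappa zu}{\sqrt{1-\kappa\omega}}\ge\kappa u.$$

Integration gives $\kappa\int u\,d\chi\le1-\sqrt{1-\kappa\omega(\tau_1)}\le\kappa\omega(\tau_1)$. ∎

**Corollary.** *Let a solution have a flat end with $\chi\to(2j+1)\pi$. Then sufficiently close solutions neither reach $(2j+3)\pi$ nor have a flat end with that limit.*

*Proof.* At a large fixed $\tau_1$, close solutions have $z>0$, $\omega<\min(1,1/\kappa)$ and $\chi<(2j+1)\pi$. Either event would require traversing $((2j+2)\pi,(2j+3)\pi)$ untrapped. This contributes 8 to the left side of (16), which is impossible. ∎

### 4.4 Construction of the Regular Solutions

Fix an integer $n\ge0$ with $4\kappa(n+1)>1$, and put $\chi_0=(n+\frac12)\pi$. Solve (13) with

$$\chi(0)=\chi_0,\qquad P(0)=1,\qquad \dot P(0)=0,\qquad U(0)=s\ge s_0 .$$

Here $M^2=\kappa s(s-4\sin\chi_0)-1$, and $s_0$ is the positive zero of this expression. Let $\mathcal A$ be the set of $s$ for which $\chi$ exceeds $(2n+1)\pi$ at some $\tau>0$. It is open in $[s_0,\infty)$.

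*Large values of $s$ belong to $\mathcal A$.* If $P$ vanishes for some $\tau\le1$, then $\chi\to\infty$. Otherwise, on $[0,1]$, (13) gives $U\ge c_1s$ and $P\le c_2(1+s\tau^2)$, with positive constants independent of $s$. Hence

$$\chi(1)\ge\chi_0-2+\frac{c_1}{c_2}\sqrt s\,\arctan\sqrt s\;\longrightarrow\;\infty .$$

*The value $s_0$ does not belong to $\mathcal A$.* For this value, $y=0$, $\omega(0)=1/\kappa$ and $\dot z(0)=\kappa u\dot\chi>0$. For small $\tau_1>0$ we thus have $z>0$ and $\kappa\omega=1-z^2<1$. If $\chi$ reached $(2n+1)\pi$, then (16) with $\tau_1\to0$ would give $4(n+1)\le1/\kappa$, contrary to the choice of $n$.

So $\mathcal A$ has a boundary point $s_*\notin\mathcal A$. Its solution satisfies $\chi\le(2n+1)\pi$. It is not trapped, because its neighbours would then be trapped in the same interval and lie outside $\mathcal A$. By Lemma 1 it has a flat end, with $\chi\to(2j+1)\pi$ and $j\le n$. If $j<n$, the Corollary would again put its neighbours outside $\mathcal A$. Therefore $j=n$.

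The initial data are invariant under (15). So the solution has a second flat end at $\tau\to-\infty$, where $\chi\to0$.

The tetrad is analytic on $\mathbb R^2\times S^2$, the spatial metric is complete, and $N$ lies between two positive constants. Along a geodesic with conserved energy $E$, the affine rate of $t$ is $E/N^2$ and the squared spatial speed is $E^2/N^2$ plus a constant. Both are bounded, so every geodesic is complete.

> **Result 2.** Whenever $4\kappa(n+1)>1$, there is a geodesically complete bridge, without horizons or sources, along which $\chi$ runs from $0$ to $(2n+1)\pi$. In the GFT, such a bridge exists for every $n=0,1,2,\dots$

## 5. Physical Interpretation

In this section $\kappa=1$.

### 5.1 Electromagnetic Quantities

By Result 1, only class A has to be considered. With a prime denoting $d/dR$, equations (4) and (10) give the potential

$$\Phi=C_t=vk'-kv'-\frac{2v\cos\chi}{R},\qquad F_{tR}=\Phi'. \tag{17}$$

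The electric charge, defined by Gauss's law, is $q=-\lim_{R\to\infty}R^2\Phi'$.

The solution of [3] is the case $\chi=0$, $k^2=1-2m/R$, $v=\alpha/\sqrt R$, and (1) is the identity $k^2-v^2=f$. For it, (17) gives $\Phi\sim-\frac32\alpha R^{-3/2}$, in agreement with equation (48) of [3]. Its Gauss charge is therefore zero.

Now take $\chi=0$ and any $\mu\ge0$, and put $\beta=k-v>0$, so that $k+v=f/\beta$. Equation (17) becomes the Riccati equation

$$f\beta'=\left(\Phi+\tfrac12f'\right)\beta+\frac{f-\beta^2}{R}. \tag{18}$$

Let $\Phi$ be any smooth function on $R>2\mu$. The flow of (18) is globally defined on the projective line. At $\beta=0$ we have $\beta'=1/R$, and at $\beta=\infty$ we have $(1/\beta)'=1/(Rf)$. So increasing $R$ carries $[0,\infty]$ into $(0,\infty)$.

At a fixed radius, the images of $[0,\infty]$ started at radii decreasing to $2\mu$ form nested, non-empty compact sets. A point of their intersection gives a solution with $0<\beta<\infty$ for all $R>2\mu$.

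The Cartesian boundary condition of [3] means $\beta\to1$. If $q$ exists, then $\Phi=\Phi_\infty+q/R+o(1/R)$, and (18) gives $(\ln\beta)'=\Phi/f+o(1/R)$. Convergence of $\ln\beta$ forces first $\Phi_\infty=0$ and then $q=0$.

> **Result 3.** For every $\mu\ge0$, every smooth potential, including $\Phi=q/R$, is realized on the whole Schwarzschild exterior. Mass and electric charge are thus independent. Under the Cartesian boundary condition, no stationary solution has a nonzero finite Gauss charge.

There are even non-singular charged solutions without mass. Take $f=1$, $k=\cosh\psi$ and $v=\sinh\psi$, with $\psi(R)$ zero near the origin and equal to $\psi_0$ for large $R$. The tetrad is smooth on $\mathbb R^4$, and $q=-2\sinh\psi_0$.

### 5.2 The Gravitational Mass

At a flat end of class B, the relation $R^2N_l=M$ and (12) give

$$\frac{N^2}{N_\infty^2}=1-\frac{2\mu}{R}+O(R^{-2}),\qquad R_l^2=1-\frac{2\mu}{R}+O(R^{-2}),$$

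where $\mu=\pm M/N_\infty$ at $l\to\pm\infty$. So $\mu$ is the mass seen from that end. We define the *axial charge* by

$$J=\lim R^3u .$$

Like $\alpha$ in (1), it is the leading asymptotic coefficient of a part of the torsion.

Consider any bridge, symmetric or not. Since $z$ passes from $-1$ to $1$, (12) excludes $u\equiv0$. By Lemma 1, $J\ne0$, and we take $u>0$.

Moreover, $\omega\ge0$ everywhere. At a point with $\omega<0$ we would have $z^2>1$, and the solution would be trapped in one of the two directions. Hence

$$u\ge4\sin\chi,\qquad \dot\chi\ge\max(2\sin\chi,\;u/2). \tag{19}$$

After a shift by a multiple of $2\pi$, the angle $\chi$ therefore increases from $0$ to $(2n+1)\pi$ for some $n\geq0$. We call $n$ the *index* of the bridge.

By (15) it suffices to study the end $\tau\to-\infty$. Multiplying the tetrad by a constant leaves

$$\rho=|\mu|/|J|^{1/3}$$

unchanged. We may thus normalize so that $N\to1$, $J=1$, $P\sim e^{-\tau}$ and $U\sim e^{2\tau}$. Then $\rho=|M|$, and $U\le e^{2\tau}$ by (13). The equation for $P$ integrates to

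$$P=e^{-\tau}-\frac{\rho^2}{4}e^{\tau}+2\int_{-\infty}^{\tau}\sinh(\tau-\tau')\,U\sin\chi\,d\tau'. \tag{20}$$

The coefficient of $e^\tau$ follows from (14), because $W\to0$. The last term is at most $\frac23e^{2\tau}$.

**Upper bound.** Positivity of $P$ at $e^{3\tau}=3$ gives $\rho^2<4\cdot3^{1/3}$. So $\rho<5/2$.

**Lower bound.** Let $\chi(\tau_*)=\pi/2$, and put $w=\rho e^\tau/2$. Suppose that $w(\tau_*)^2\le1/3$. For $\tau\le\tau_*$, (20) gives $P>e^{-\tau}(1-w^2)$. Since $|y|=\rho/P$, it follows that

$$y^2<3,\qquad \int_{-\infty}^{\tau_*}y^2d\tau\le\frac{2w(\tau_*)^2}{1-w(\tau_*)^2}\le1 .$$

Integrating the last equation of (12) and using (19), we get $z(\tau_*)\ge-1+4-1=2$. The first equation of (12), however, gives $z^2\le1+y^2<4$. This contradiction shows that

$$\rho^2>\tfrac43e^{-2\tau_*}. \tag{21}$$

To bound $\tau_*$, put $h=\tan(\chi/2)$ for $\tau\le\tau_*$. By (19), $\dot h\ge2h$, and

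$$\frac{d}{d\tau}\ln\left[U(1+h^2)\right]=2\cos\chi+h\dot\chi\ge2.$$

Hence $U(1+h^2)\ge e^{2\tau}$. If $\tau_*>0$, then for $\tau\le0$ equation (20) gives $P\le\frac53e^{-\tau}$, and so

$$\dot h+2h=\frac{U(1+h^2)}{2P}\ge\frac3{10}e^{3\tau}.$$

This yields $h(0)\ge3/50$. Since $h(\tau_*)=1$ and $\dot h\ge2h$, we obtain $e^{2\tau_*}\le50/3$. That inequality is trivial if $\tau_*\le0$. Now (21) gives $\rho^2>2/25$, so $\rho>1/4$.

**Discreteness.** Equations (11), together with $\dot z=1-z^2+2u\sin\chi$, form an analytic system in $(\chi,u,z)$. A bridge of index $n$ is an orbit joining the rest points

$$p_-=(0,0,-1),\qquad p_+=((2n+1)\pi,0,1).$$

Their eigenvalues are $(-2,3,2)$ and $(2,-3,-2)$, respectively.

We use two standard theorems [15]. The local stable and unstable manifolds of a hyperbolic rest point of an analytic system are analytic. An analytic planar source with non-resonant eigenvalues is analytically linearizable (Poincaré).

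On the unstable surface of $p_-$, the functions $u$ and $\nu=z^2-1+\omega$ are local coordinates, and $\nu=y^2$ on solutions of the field equations. Their growth rates, 3 and 2, are non-resonant. The linearizing coordinates are the limits $\tilde u$ of $e^{-3\tau}u$ and $\tilde\nu$ of $e^{-2\tau}\nu$ as $\tau\to-\infty$.

Orbits with $u,\nu>0$ are therefore labelled, analytically and one-to-one, by $\tilde\nu^3/\tilde u^2=\rho^6$. In particular, every $\rho>0$ occurs at some flat end. Let $\Sigma_n$ be the set of $\rho$ for which that end continues to a bridge of index $n$. These sets are disjoint, and they are non-empty by Result 2.

The set $\Sigma_n$ is closed in $(0,\infty)$. Indeed, a limit of its orbits has $M\neq0$, satisfies $\chi\le(2n+1)\pi$, and is not trapped. It has a flat end by Lemma 1, and its index is $n$ by the Corollary.

Next, take a point of $\Sigma_n$ and a time $\tau_1$ at which its orbit is very close to $p_+$. Neighbouring orbits from $\Sigma_n$ remain close to $p_+$ afterwards, because $\chi$ increases to $(2n+1)\pi$ while $\omega\ge0$ and $\nu$ decrease. So, locally, $\rho\in\Sigma_n$ exactly when the orbit lies on the local stable surface of $p_+$ at $\tau_1$. This is one analytic equation in $\rho$.

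By the identity theorem, $\Sigma_n$ is either all of $(0,\infty)$ or has no accumulation point there. Since it lies in $(1/4,5/2)$, it is finite.

Scaling, the mirror map and the choice of the sign of $M$ now give the main result.

> **Result 4.** There are non-empty, finite, pairwise disjoint sets $\Sigma_0,\Sigma_1,\ldots\subset(1/4,\,5/2)$ such that a pair $(\mu,J)$ occurs at an end of a GFT bridge if and only if
> $$J\ne0,\qquad |\mu|=\rho\,|J|^{1/3},\qquad \rho\in\bigcup_{n\ge0}\Sigma_n. \tag{22}$$

## 6. General Discussion

(i) Near one flat end, $\mu$ and $J$ are independent constants of integration. Relation (22) is precisely the condition that the field continue inwards, without singularity, to a second flat end. It has no counterpart of the free constants $m$ and $a$ in (1).

(ii) A regular centre cannot replace the second end. In class A it forces $f=1$. In class B it forces $M=0$ and $z\to1$ at the centre. Then $z$ stays positive, and (12) gives $\frac{d}{d\tau}[R(z^2-1)]=\kappa Rzu^2$. So either the metric is flat, or the solution is trapped and has no flat end.

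(iii) Three properties were proposed in [3]: mass can be due entirely to charge, it is independent of the sign of the charge, and charged objects cannot be massless. By Result 3, the theory imposes no such link for the electric charge. By Result 4, all three hold for the axial charge of a bridge, whose mass is fixed in magnitude by $|J|$ up to a discrete choice.

(iv) The exclusion of massless bridges depends on the coupling. For $\kappa=1/5$, equations (11) and (12) are solved by $u=5\sin\chi$, $z=-\cos\chi$, $y=0$. This gives a massless bridge with $J=5R_0^3$ and

$$ds^2=-dt^2+\frac{dR^2}{1-R_0^6/R^6}+R^2d\Omega^2 .$$

(v) The two ends of a GFT bridge have masses of opposite sign, as in the phantom-scalar wormholes of Ellis and Bronnikov [16]. Here no field is added to the geometry. The use of shooting to obtain solutions labelled by an integer follows the strategy developed for the Einstein–Yang–Mills equations [17].

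(vi) There is no conflict with the uniqueness of the Schwarzschild metric in [9]. At each end of a bridge the metric becomes flat, but the triad tends, up to sign, to the Cartesian triad reflected in the radial direction. The isotropic Schwarzschild tetrad behaves in the same way on its second sheet.

(vii) The bridges carry no electromagnetic field, and $J$ is an asymptotic coefficient rather than a Gauss flux. Their stability, and the number of elements in each $\Sigma_n$, are not determined here. No identification with observed particles is claimed.

## 7. Conclusion

For stationary rotation-invariant fields, the GFT does not relate mass to electric charge, and (1) reflects one choice of an arbitrary function. Once reflection symmetry and the Cartesian condition on the tetrad are dropped, the theory has infinitely many singularity-free, asymptotically flat solutions. Their masses are tied to their axial charges by the discrete relation (22), and all of them satisfy

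$$\tfrac14|J|^{1/3}<|\mu|<\tfrac52|J|^{1/3}.$$
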